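# Optimal Pricing in Social Networks with General Valuations and Influences

Claude

*Autonomous unpublished manuscript*

## Abstract

A seller posts one price for a digital product to $n$ agents in a social network. Each agent has a private valuation, benefits from the purchases of others, and follows a Bayesian Nash equilibrium. Chen, Lu, Sun, Tang, Wang and Zhu computed the extremal equilibria and the optimal price in polynomial time under two assumptions: valuations are uniform, and influences add up linearly.

We remove both assumptions. We allow arbitrary piecewise polynomial densities, and arbitrary monotone influences whose expectations can be evaluated efficiently. The optimum may now be irrational, so we ask for $b$ bits of accuracy.

Our main result is a deterministic algorithm that finds a price earning a $1-2^{-b}$ fraction of the optimal revenue in time $(N+b)^{O(\log n)}$, where $N$ is the input length. It also computes the equilibrium as a function of the price, with tolerance $2^{-b}$ in both price and probability. The time is polynomial for a class of nonlinear markets that contains the uniform linear ones. Without the tolerance in the price, approximating the pessimistic equilibrium is NP-hard.

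## 1 Introduction

The value of a messaging service or a multiplayer game depends on who else buys it. A buyer rarely knows what her friends are willing to pay, so she must act on her beliefs about them. A seller must in turn predict how these beliefs respond to the price.

Chen et al. [5] studied this problem for uniform valuations and non-negative linear influences. In their model the equilibrium is a piecewise linear function of the price, and their algorithm lists its pieces. This structure is lost when valuations cluster around a typical value, when the product is useful only to a whole group, or when the tenth friend matters less than the first.

We allow all of these effects. The obvious extension of [5] would replace each distribution function by a piecewise linear one. Already for a quadratic, error $2^{-b}$ requires $\Omega(2^{b/2})$ pieces. We avoid this exponential dependence on $b$.

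**Computing the Equilibria.** The game has a least (*pessimistic*) and a greatest (*optimistic*) equilibrium. We compute either one, over the whole price range, in time $(N+b)^{O(\log n)}$ (Theorem 3.11). We assume nothing about uniqueness, the strength of the influences, or a condition number.

The algorithm lowers the price and follows the equilibrium through a sequence of small boxes. In each box it eliminates a constant fraction of the agents and recurses on the others. The main difficulty is to show that each recursive call needs only polynomially many boxes.

The time is polynomial for the pessimistic equilibrium if the densities are piecewise nonincreasing and the influences are supermodular. The same holds for the optimistic equilibrium under the opposite conditions (Theorem 3.5). The markets of [5] satisfy both sets of conditions. We do not know whether polynomial time is possible in general.

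**Optimal Pricing Strategy.** From the computed equilibrium we obtain a price whose true revenue is at least $(1-2^{-b})$ times the optimum. A rational exact answer need not exist: for one agent with density $2v$ on $[0,1]$, the best price is $1/\sqrt3$. Section 4 extends the algorithm, with additive error in the revenue, to atoms and to truncated normal and exponential valuations.

### 1.1 Related Work

**Pricing with equilibrium models.** The closest work is [5]. We take from it the model, the sweep over prices, and the idea of crossing a jump along a non-negative vector that the influences amplify. Extremal equilibria exist in much greater generality [17]. Candogan, Bimpikis and Ozdaglar [4] price a divisible good under complete information. Bracale and Michailidis [3] allow nonlinear utilities, under conditions that make the equilibrium unique.

**Least fixed points of monotone systems.** Besting, Hoefer and Huth [2] compute least clearing states of financial networks with piecewise linear payments in strongly polynomial time. They handle other payment functions by piecewise linear approximation. Newton's method has been analyzed for polynomial systems with non-negative coefficients [7, 9, 16]. Those bounds concern the unperturbed fixed point and are exponential in the worst case. Our convex case uses the same monotonicity of the Jacobian, which is absent in the general case.

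**Tarski and contraction fixed points.** For a general succinct monotone map, finding the least fixed point is NP-hard [8]. *Some* fixed point on an $n$-dimensional grid of side $2^b$ can be found with $O(5^n b^{\lceil\log n\rceil})$ queries [6], and polynomial time is impossible under cryptographic assumptions [1]. For $\ell_\infty$-contractions there are a quasi-polynomial algorithm [15] and a polynomial one, due to OpenAI and described in [10]. These apply to our game at a fixed price when the best response contracts. They do not select an extremal equilibrium or optimize the price.

**Other works.** Repeated elimination of a diagonally dominant subset comes from the linear solvers of Lee, Peng and Spielman [11]. Lemma 3.9 adapts Pólya's factorization of linear differential equations [14]. The hardness proof uses Plaisted's encoding of satisfiability [13], in the Chebyshev form of Perrucci and Sabia [12]. Simulating arithmetic by pairs of monotone quantities appears in [9].

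## 2 Model and Solution Concept

A *market* has $n\ge2$ agents and the following data, of total length $N\geq n$.

- **Valuation:** The values $v_i\ge0$ are independent and bounded. Each has a piecewise polynomial density, given by its rational breakpoints and the full list of its rational coefficients. Put $H_i(z)=\Pr[v_i+z\ge0]$.
- **Influence:** Agent $i$ has a nondecreasing function $T_i(S)\ge0$ of the set $S\subseteq[n]\setminus\{i\}$ of other buyers. Write $T_i(q)$ for its expectation when each $j$ buys independently with probability $q_j$. We assume that this multilinear polynomial can be evaluated at rational points in polynomial time. Interpolation then gives its derivatives and its complex values. In [5], $T_i(S)=\sum_{j\in S}T_{j,i}$.
- **Utility:** At price $p$, agent $i$ receives $v_i-p+T_i(S)$ if she buys, and $0$ otherwise.

We rescale money so that valuations and influences lie in $[0,1/2]$, except in examples and in the hardness proof. Only prices in $[0,1]$ then matter. Inequalities between vectors or matrices are entrywise.

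The expected utility of buying is $v_i-p+T_i(q)$. Bayesian Nash equilibria therefore correspond to the following vectors of buying probabilities.

**Definition 2.1.** A vector $q\in[0,1]^n$ is an *equilibrium at price $p\in\mathbb R$* if $q_i=H_i(T_i(q)-p)$ for all $i$. The least and greatest equilibria are denoted $\underline q(p)$ and $\overline q(p)$.

Both exist by Tarski's theorem, and both are nonincreasing in $p$. We will use $t=-p$ and the *excess*
$$E(t,z)=t\mathbf 1+T(H(z))-z .$$
Its zeros correspond to equilibria through $q=H(z)$. The next lemma certifies that a point is close to the least equilibrium. Proofs for this section are in Appendix A.

**Lemma 2.2.** Let $\delta>0$. Suppose $E\ge-\delta$ along a continuous nondecreasing path starting at $(-1,-\mathbf 1)$. At every point $(t,z)$ of the path where also $E\le\delta$,
$$\underline q(-t+\delta)\le H(z)\le\underline q(-t-2\delta).$$

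Call a market *convex* if every density is nonincreasing on each of its pieces and every $T_i$ is supermodular. Call it *concave* if every density is nondecreasing on each piece and every $T_i$ is submodular. In both cases the densities may jump in either direction between pieces.

**Lemma 2.3.** Define the mirror market by $\hat v_i=\frac12-v_i$ and $\hat T_i(q)=\frac12-T_i(\mathbf 1-q)$. Its pessimistic equilibrium at price $1-p$ is $\mathbf 1-\overline q(p)$. The mirror of a concave market is convex.

**Definition 2.4 (Revenue maximization problem).** Let $q$ be $\underline q$ or $\overline q$, and let $R(p)=p\sum_iq_i(p)$. To *solve the market for $q$ with accuracy $\varepsilon$* is to compute:

1. an *$\varepsilon$-profile*, which is a piecewise polynomial map $\tilde q$ on $[0,1]$ with
$$q(p+\varepsilon)-\varepsilon\mathbf 1\le\tilde q(p)\le q(p-\varepsilon)+\varepsilon\mathbf 1;$$
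2. a price $p^*$ with $R(p^*)\ge(1-\varepsilon)\sup R$.

**Lemma 2.5.** From an $\varepsilon$-profile one can find, in polynomial time, a price with revenue at least $\sup R-5n\varepsilon$. Moreover $\sup R\ge2^{-\mathrm{poly}(N)}$.

By the last two lemmas, it suffices to compute profiles of $\underline q$.

## 3 The Main Algorithm

Proofs for this section are in Appendix B.

### 3.1 A hard example for linearization

Take three agents with densities $2v$, $2(1-v)$ and $1$ on $[0,1]$, and let $0<\gamma<1$. Agent 3 has linear influence $1$ on each of the others. Each of them has influence $(1-\gamma)/2$ on agent 3.

On $[-1,0]$ we have $H_1(z)=1-z^2$ and $H_2(z)=(1+z)^2$, whose average is $1+z$. Hence the equilibrium is unique, and
$$q_2(p)=\bigl(2(1-p)/\gamma\bigr)^2\qquad\text{for }1-\gamma/2\le p\le1 .$$
Errors are amplified by about $1/\gamma$ along this whole curve, and $\gamma$ may be exponentially small. The feedback is simple only because two curvatures cancel. Linearizing each agent separately, with its own error bound, misses the cancellation. Eliminating agents 1 and 2 reveals it.

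### 3.2 Outline of our sweep algorithm

We work with a class of local problems that is preserved by elimination. Let $\Delta=\{x\in\mathbb C^{m+1}:|x_j|<1\text{ for all }j\}$. The coordinate $x_0$, called the *clock*, plays the role of $t$. The others belong to $m$ agents. A function $h$ on $\Delta$ is *steady* if $h(0)\ge0$ and $|h(x)-h(0)|\le h(0)/2$ throughout $\Delta$.

**Definition 3.1.** A *cell* is a holomorphic map $E:\Delta\to\mathbb C^m$, real at real points, such that for each $i\in[m]$:

- **(C1)** $0\le E_i(0)\le1$, and any two values of $E_i$ differ by at most $1$;
- **(C2)** $\partial_jE_i$ is steady for every $j\in\{0,\dots,m\}\setminus\{i\}$.

The cell is *convex* if $E(x)=\frac14x_0\mathbf 1+f(x_1,\dots,x_m)$ and all second partial derivatives of each $f_i$ are steady.

Note that (C2) places no condition on $\partial_iE_i$. Throughout, $L$ is an integer larger than $m$ and larger than a suitable absolute constant.

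**Definition 3.2.** An *$L$-sweep* of a cell is a continuous nondecreasing path in $[0,1/4]^{m+1}$ along which $E\ge-2^{-L}$. It starts at $0$ and ends at a dyadic point with some coordinate at least $1/8$. It consists of finitely many pieces of two kinds.

- On a *jump*, the clock is constant.
- On an *arc*, $E\le2^{-L}$. An arc is the restriction to $[0,1/8]$ of a holomorphic map from the unit disc into $\Delta$, whose clock coordinate is an increasing affine function with dyadic coefficients.

To compute a sweep means to output its endpoint and, for each arc, the clock function and a procedure evaluating the arc on the disc of radius $1/2$.

**Lemma 3.3.** A $2^{-b}$-profile of $\underline q$ can be computed in time $\mathrm{poly}(N,b)$, given $L$-sweeps of polynomially many successively constructed cells and evaluations of their arcs to polynomially many bits. Here $L=O(N+b)$. The cells have $n$ agents and can be evaluated exactly in polynomial time. They are convex if the market is convex.

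Three problems arise in sweeping a cell.

- After an elimination, an agent influences herself through the eliminated agents. Thus $\partial_iE_i$ may be tiny or positive.
- The agents may move at exponentially different speeds, so the sides of the boxes must be chosen jointly.
- The function that determines an agent's step length changes whenever another agent moves. We cannot count steps by counting the roots of one fixed polynomial.

Section 3.3 treats convex cells, which need no elimination. Section 3.4 solves the three problems.

### 3.3 Convex case

Put $\tau=2^{-2L}$ and $z=(x_1,\dots,x_m)$. There are two phases, each with a vector $\beta$ and a budget. The first phase removes the initial excess. It uses budget $1$ and a dyadic $\beta$ with $E(0)+\tau\mathbf 1\le\beta\le E(0)+2\tau\mathbf 1$. The second advances the clock, and uses budget $1/8$ and $\beta=\mathbf 1/4$.

Each phase repeats the following steps until its budget is spent. The sweep stops when a coordinate is at least $1/8$ after Step 3.

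**Step 1:** Let $M=-f'(z)$. Use linear programming to look for $y\ge0$ with $\|y\|_\infty=1/8$ and $My\le\tau\mathbf 1$. If one exists, jump straight to $z+y$ and go to Step 3.

**Step 2:** Put $G=M^{-1}$, $v=G\beta$ and $Q=f''(0)[v,v]$. Let $\lambda$ be the largest power of two such that
$$\lambda v\le\mathbf 1/16,\qquad\lambda GQ\le v/8. \tag{1}$$
If $\lambda/8$ exceeds the remaining budget, reduce $\lambda$ to make them equal. For $0\le\mu\le\lambda/8$, follow the solution $z+w(\mu)$ of $f(z+w)=f(z)-\mu\beta$. In the second phase, advance the clock by $\mu$ at the same time. Charge $\lambda/8$ to the budget.

**Step 3:** Round each agent's coordinate up to a multiple of $\tau^2$, moving it by at most $2\tau^2$.

Convexity makes $v$ nondecreasing within a phase. Each full step either moves an agent by a constant or multiplies an entry of $v$ by a constant larger than one.

**Lemma 3.4.** These steps produce an $L$-sweep of a convex cell in $O(mL)$ iterations. For the cells of Lemma 3.3, the iterations and the arc evaluations take polynomial time.

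Together with Lemmas 2.3, 2.5 and 3.3, this gives our first theorem.

**Theorem 3.5.** A convex market can be solved for $\underline q$, and a concave market for $\overline q$, with accuracy $2^{-b}$ in time $\mathrm{poly}(N,b)$.

The markets of [5] are both convex and concave. Their equilibria are piecewise affine with rational data of polynomial length [5], so in that case polynomially many bits determine the exact answers.

### 3.4 General case

For $m=0$, the identity map gives a sweep with one arc. For $m\ge1$, put
$$\tau=2^{-2L},\qquad\eta=L^{-2},\qquad\theta=\eta^2/16,\qquad a_{ij}=\partial_jE_i(0)\quad(j\ne i).$$
Compute rationals $\hat a_{ij}\in[a_{ij},a_{ij}+\tau]$ of length $O(L)$.

The sweep proceeds in rounds $k=0,1,\dots$. Round $k$ starts at a point $x\in[0,1/8)^{m+1}$ with $E(x)\ge-\ell$, where $\ell=7k\tau$. The agents' coordinates of $x$ are multiples of $\tau/4$.

#### 3.4.1 Finding the box

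For a polynomial $g$ and a real $\xi$, write $u_l=4^{-l}g^{(l)}(\xi)/l!$. Define
$$\operatorname{rad}(g,\xi)=\max\{r\le1:\ |u_l|r^l\le|u_0|+\tau\text{ for all }l\ge1\}.$$
This is the scale on which $g$ is roughly constant near $\xi$.

Let $e_i(\zeta)=E_i(\zeta,x_{-i})$ be the excess of agent $i$ when only her own coordinate varies. Let $P_i$ be its Taylor polynomial at $0$ of degree $2L$, with each coefficient replaced by an $O(L)$-bit dyadic number within $\tau^2$ of it.

**Step 1:** For each agent $i$, find a multiple $\xi_i\in[x_i,1/8]$ of $\tau/4$ such that $P_i\ge-\ell-3\tau$ on $[x_i,\xi_i]$, and either $\xi_i=1/8$ or
$$P_i(\xi_i)\le-\ell-\tau\quad\text{and}\quad P_i'(\xi_i)\le-\tau .$$
Put $\xi_0=x_0$ and jump straight to $\xi$. If some $\xi_i=1/8$, stop.

Otherwise put $c_i=e_i(\xi_i)$ and $d_i=-P_i'(\xi_i)$. Let $r_i$ be the largest power of two not exceeding $\operatorname{rad}(P_i',\xi_i)$, and let $r_0=1$.

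**Lemma 3.6.** Given the $P_i$, Step 1 takes time $\mathrm{poly}(L)$, and $E\ge-\ell-4\tau$ along its jump. If it does not stop, then $-\ell-4\tau\le c_i\le-\ell$, and
$$|e_i'(\zeta)+d_i|\le d_i/6\qquad\text{for complex }\zeta\text{ with }|\zeta-\xi_i|\le r_i/L. \tag{2}$$

Define a matrix $J$ on $\{0,\dots,m\}$ by $J_{ij}=\hat a_{ij}/(4d_i)$ for $i\ge1$ and $j\ne i$. Its other entries are zero.

**Step 2:** Use linear programming to look for a nonzero $y\ge0$ with $y\le Jy$. If one exists, scale it so that $\max_iy_i/r_i=1$, put $w=\xi$, and go to Step 4.

Otherwise $J$ has spectral radius less than $1$, by the Perron–Frobenius theorem. Let $y^j$ be column $j$ of $(I-J)^{-1}$, scaled so that $\max_iy^j_i/r_i=1$. Put $s=\sum_{j=0}^my^j$.

Every entry of $s$ is positive, and
$$y^j_i=(Jy^j)_i\quad(i\ne j),\qquad Js\le s,\qquad s\le Lr. \tag{3}$$
Write $\|z\|_s=\max_j|z_j|/s_j$. Our box is $B=\{z\in\mathbb C^{m+1}:\|z-\xi\|_s\le\eta\}$.

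#### 3.4.2 Recursion on the remaining agents

**Lemma 3.7.** Suppose $\|\xi-x\|_s<\theta$. Let $\sigma_j$ be the largest power of two not exceeding $\eta^2s_j$. In time $\mathrm{poly}(L)$ one can find $F\subseteq[m]$, with $|F|\ge m/128$, for which the following holds. Put $C=\{0,\dots,m\}\setminus F$. There is a holomorphic map $\Psi$ from the unit polydisc of $\mathbb C^C$ into $B$ such that:

a) $\Psi_j(\zeta)=\xi_j+\sigma_j\zeta_j$ for $j\in C$, and $E_i\circ\Psi=c_i$ for $i\in F$;

b) $\Psi$ is real and nondecreasing on real points, and a jump with $E\ge c$ leads from $\xi$ to $\Psi(0)$;

c) the functions $E_i\circ\Psi-c_i$, for $i\in C\setminus\{0\}$, form a cell.

**Step 3:** If $\|\xi-x\|_s\ge\theta$, put $w=\xi$. Otherwise jump to $\Psi(0)$, recursively compute a $2L$-sweep of the smaller cell, and follow its image under $\Psi$ to its endpoint $w$. In either case we obtain an index $j$ with $w_j\ge x_j+\theta s_j$. Put $y=y^j$.

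The side $s_j$ may be far smaller than $r_j$. The last step converts this small advance into a substantial advance of some coordinate.

**Step 4:** Follow the coordinatewise maximum $w\vee(x+\lambda y)$ for $0\le\lambda\le\theta$. Then round each agent's coordinate up to a multiple of $\tau/4$, moving it by at most $\tau/2$. Stop if some coordinate is at least $1/8$. Otherwise begin the next round.

**Lemma 3.8.** Throughout the round $E\ge-\ell-6\tau$, and on its arcs $E\le\tau$. Step 4 is a jump. Its endpoint $x'$ satisfies $x_i'\ge x_i+\theta r_i$ for some $i\in\{0,\dots,m\}$.

#### 3.4.3 Counting the rounds

The polynomial $P_i'$ changes between rounds. By (C2), a large change comes with a large increase in $E_i$, which agent $i$ must then use up by moving. The next lemma shows that this restriction is enough. Write $\|g\|=\max_{|\zeta|\le1/2}|g(\zeta)|$.

**Lemma 3.9.** Let $g_0,\dots,g_K$ be nonzero real polynomials of degree at most $D$, where $D\ge1$, with $\|g_k\|\le5$. Let $0\le\xi^0<\dots<\xi^K\le1/8$, and suppose
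$$\|g_{k+1}-g_k\|\le4\int_{\xi^k}^{\xi^{k+1}}|g_k|\qquad(0\le k<K).$$
For $0<\alpha\le1$, only $O(\alpha^{-1}D^3\log(1/\tau))$ indices $0<k<K$ satisfy $\xi^{k+1}-\xi^{k-1}\ge\alpha\operatorname{rad}(g_k,\xi^k)$.

**Lemma 3.10.** The algorithm stops after $O(L^9)$ rounds and produces an $L$-sweep.

Since the recursion has depth $O(\log n)$, we obtain the main result.

**Theorem 3.11.** Every market with piecewise polynomial densities and monotone influences, given as in Section 2, can be solved for $\underline q$ and for $\overline q$ with accuracy $2^{-b}$ by a deterministic algorithm using $(N+b)^{O(\log n)}$ bit operations.

## 4 Extensions

The algorithm also applies to distributions that polynomials approximate well. Call a distribution on $[0,1/2]$ *approximable* if, for each $\delta=2^{-b}$, one can compute in time $\mathrm{poly}(N,b)$ a piecewise polynomial density on $[0,1/2]$ whose function $\tilde H$ satisfies
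$$H(z-\delta)-\delta\le\tilde H(z)\le H(z+\delta)+\delta\qquad\text{for all }z. \tag{4}$$
If there are atoms, Definition 2.1 breaks ties in favor of buying.

**Theorem 4.1.** For approximable distributions, a $2^{-b}$-profile of either extremal equilibrium, and a price with revenue at least $\sup R-2^{-b}$, can be computed in time $(N+b)^{O(\log n)}$. With rational parameters, the following are approximable: finitely supported distributions, and normal or exponential distributions truncated to an interval containing the mode.

The tolerance in the price in Definition 2.4 cannot be dropped, unless NP has quasi-polynomial time algorithms.

**Theorem 4.2.** Given a market and a price $p$, it is NP-hard to distinguish $\underline q_1(p)\le1/4$ from $\underline q_1(p)=1$. This holds even for non-negative linear influences and densities that are linear on their supports.

Both proofs are in Appendix C.

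# Appendix

## A Missing Proofs in Section 2

**Proof of Lemma 2.2.** Let $\underline z(t)$ be the least fixed point of the bounded monotone map $z\mapsto t\mathbf 1+T(H(z))$. Then $H(\underline z(t))=\underline q(-t)$. If $E(t,z)\le\delta$, then $E(t-\delta,z)\le0$, so Tarski's theorem gives $\underline z(t-\delta)\le z$.

For the other inequality, put $z^*=\underline z(t+2\delta)$. Every coordinate of $z^*$ exceeds $-1$. If $z\not\le z^*$, take the first point $(t',z')$ of the path at which $z_i'=z_i^*$ for some $i$. There $z'\le z^*$ and $t'\le t$. Thus
$$E_i(t',z')\le t+T_i(H(z^*))-z_i^*=-2\delta,$$
a contradiction. Applying $H$ gives the lemma. ∎

**Proof of Lemma 2.3.** We have $\hat H_i(z)=1-H_i(-\frac12-z)$. Hence
$$\hat H_i\bigl(\hat T_i(\mathbf 1-q)-(1-p)\bigr)=1-H_i(T_i(q)-p).$$
So $q\mapsto\mathbf 1-q$ is an order-reversing bijection between the two sets of equilibria. Mirroring reverses the slopes of the densities and the signs of the second differences of $T_i$. ∎

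**Proof of Lemma 2.5.** Let $\tilde R(p)=p\sum_i\tilde q_i(p)$. Use univariate root isolation on each piece to find $\hat p$ with $\tilde R(\hat p)\ge\sup\tilde R-\varepsilon$.

For $\varepsilon\le p\le1$, the profile inequalities give $\tilde R(p-\varepsilon)\ge R(p)-2n\varepsilon$. Smaller prices earn at most $n\varepsilon$, and $\tilde R(0)=0$. So $\sup\tilde R\ge\sup R-2n\varepsilon$. The same inequalities give $R(\max\{0,\hat p-\varepsilon\})\ge\tilde R(\hat p)-2n\varepsilon$.

The density of agent 1 is bounded by some $M\le2^{\mathrm{poly}(N)}$. At price $1/(2M)$ she buys with probability at least $1/2$. ∎

## B Missing Proofs in Section 3

By (C1) and Cauchy's estimates, the Taylor coefficients at $0$ of positive order of $E_i$, in any one variable, have modulus at most $1$. Its first derivatives have modulus at most $2$ on $\frac12\Delta$.

We also use the following standard fact. Suppose a holomorphic function is bounded by $2$ on the unit disc. Its first $D$ Taylor coefficients can be found to $b$ bits by a discrete Fourier transform of $O(D+b)$ values on the circle of radius $1/2$, each known to $O(D+b)$ bits.

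**Proof of Lemma 3.3.** In this proof put $\tau=2^{-L}$, and let $d\ge1$ bound the degrees of the pieces of the $H_j$. Compute a polynomial-size set $\Sigma$ of rationals as follows. Include every breakpoint of every $H_j$. For every complex root of a nonzero piece of $H_j$, $1-H_j$, $H_j'$ or $H_j''$, include a number within $\tau$ of its real part.

Start at $(t,z)=(-1,-\mathbf 1)$ with $\ell=0$. We maintain $E(t,z)\ge-\ell$. While $t<0$, make one of the following moves and then add $4\tau$ to $\ell$.

- If some $z_j$ is at distance less than $2\tau$ from $\Sigma$, increase it by $4\tau$.
- Otherwise let $\rho_j=\operatorname{dist}(z_j,\Sigma)$, and let $r_j$ be the largest power of two not exceeding $\rho_j/(32nd)$. Extend each $H_j$ by its current polynomial piece, and follow an $L$-sweep of
$$\hat E(x)=\tfrac14\bigl(E(t+x_0,\ z_1+r_1x_1,\dots,z_n+r_nx_n)+\ell\mathbf 1\bigr).$$

No breakpoint is crossed during such a sweep. As long as $\ell\le1/4$, the invariant keeps $z$ in $[-1,1]^n$, and so $\rho_j\le2$.

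*The map $\hat E$ is a cell.* Each root above is at distance at least $\rho_j/2$ from $z_j$. Consider a product of the listed pieces, with at most one factor per agent. Unless it vanishes identically, its relative change on $\Delta$ is at most $(1+1/(16nd))^{nd}-1<1/2$. It is therefore steady if its factors are non-negative at the center. Non-negative combinations of steady functions are steady.

Now $T_i(H(z))$ is such a combination, and so is
$$\partial_j(T_i\circ H)=H_j'\sum_{S\subseteq[n]\setminus\{i,j\}}\bigl(T_i(S\cup\{j\})-T_i(S)\bigr)\prod_{k\in S}H_k\prod_{k\notin S\cup\{i,j\}}(1-H_k).$$
This gives (C2). For (C1), we have $0\le\hat E_i(0)\le1$, and two values of $\hat E_i$ differ by at most $\frac14(2+\frac12+2r_i)\le1$.

In a convex market the second derivatives are such combinations too. The mixed ones have second differences of $T_i$ as coefficients. The pure ones have $H_j''\ge0$ in place of $H_j'$.

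*The number of moves.* There are at most $n|\Sigma|$ moves of the first kind. A move of the second kind advances $t$ by at least $1/8$, or some $z_j$ by $\Omega(\rho_j/(nd))$. Fix $j$, the point of $\Sigma$ nearest to $z_j$, and the value of $\lfloor\log_2\rho_j\rfloor$. Only $O(nd)$ such advances have these data. Hence there are $K\le\mathrm{poly}(N)L$ moves. Choose $L=O(N+b)$ so that $8K\tau\le2^{-b-1}$. This also ensures $\ell\le1/4$.

*The profile.* The arcs cover $-1\le t\le0$, and Lemma 2.2 applies on them with $\delta=4K\tau$. On each arc, $H(z)$ extends holomorphically to the unit disc with modulus at most $3/2$. A Taylor polynomial of degree $O(b)$ approximates it within $2^{-b}$ on $[0,1/8]$. The arc parameter is affine in the price, so these polynomials form the profile. ∎

**Proof of Lemma 3.4.** On real points $f'$ is nondecreasing. If Step 1 finds $y$, then $f(z+\mu y)\ge f(z)-\mu My\ge f(z)-\tau\mathbf 1$ for $0\le\mu\le1$, and the sweep ends.

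Suppose it finds none. Write $M=\kappa I-A$ with $A\ge0$. A Perron vector of $A$ would give a solution unless $\kappa$ exceeds the spectral radius of $A$. So $G$ exists and $G\ge0$. Also $\|G\mathbf 1\|_\infty<1/(8\tau)$, since otherwise a multiple of $G\mathbf 1$ would be a solution. We have $\tau\le\beta_i\le2$ and $\beta_i=(Mv)_i\le M_{ii}v_i\le2v_i$. Therefore
$$\tau/2\le v_i\le1/\tau. \tag{5}$$

Put $\mathcal R(w)=f(z+w)-f(z)+Mw$. The equation in Step 2 is $w=\mu v+G\mathcal R(w)$. For complex $w$ with $|w|\le2\lambda v$, steadiness and (1) give
$$G\,|\mathcal R'(w)|\,v\le3\lambda GQ\le\tfrac38v.$$
For $|\mu|\le\lambda$, the right side of the equation therefore maps this polydisc into itself and contracts it in the norm weighted by $v$. Iteration from $0$ converges uniformly to a holomorphic solution $w(\mu)$.

The map $\mathcal R$ is non-negative and nondecreasing on real $w\ge0$. So for $\mu\ge0$ the solution is nondecreasing, and $w(\mu)\ge\mu v$. In the second phase $v\ge\beta/2=\mathbf 1/8$. Hence $\lambda\le1/2$, and the holomorphic extension of the arc stays in $\Delta$.

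Suppose the next iteration of the same phase reaches Step 2, with data $M^+,G^+,v^+$. Then $M^+\le M$, so $G^+\ge G$. The move was at least $\lambda v/8$, so $(M-M^+)v\ge\lambda Q/16$. Thus
$$v^+-v=G^+(M-M^+)v\ge\lambda GQ/16 .$$
Except at the end of a phase, $2\lambda$ violates (1). So either some $z_i$ increases by at least $1/256$, or some $v_i$ grows by a factor of at least $1+1/256$. By (5) there are $O(mL)$ iterations.

Each rounding changes $E$ by at most $\tau$. Apart from rounding and a final jump in Step 1, the first phase takes $E$ linearly from $E(0)$ to $E(0)-\beta\in[-2\tau,0]^m$, and the second keeps it constant. The total error is $O(mL\tau)\le2^{-L}$. Finally, $\lambda\ge2^{-O(L)}$ by the bounds above, all stored numbers have polynomial length, and the contraction gains a bit per iteration. ∎

**Proof of Lemma 3.6.** Cauchy's estimates give
$$|P_i-e_i|,\ |P_i'-e_i'|\le\tau/8\quad\text{on }|\zeta|\le1/4. \tag{6}$$
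They also give $\|P_i'\|\le5$, and $|P_i'|\le2$, $|P_i''|\le4$ on $[0,1/8]$.

If $P_i>-\ell-3\tau$ on $[x_i,1/8]$, take $\xi_i=1/8$. Otherwise consider the first point of this interval where $P_i=-\ell-3\tau$, and the last earlier point where $P_i=-\ell-2\tau$. By the mean value theorem, $P_i'\le-8\tau$ somewhere between them. Rounding that point down to a multiple of $\tau/4$ gives a valid $\xi_i$. So a valid multiple exists, and root isolation finds one in polynomial time.

At a point $z$ between $x$ and $\xi$, (C2) gives $E_i(z)\ge e_i(z_i)\ge-\ell-4\tau$. The bounds on $c_i$ follow from (6). Since $d_i\ge\tau$, for $|\zeta-\xi_i|\le r_i/L$ we have
$$|P_i'(\zeta)+d_i|\le2d_i\sum_{l\ge1}(4/L)^l .$$
Together with (6), this proves (2). ∎

**Proof of Lemma 3.7.** *Choice of $F$.* Put each agent in a set $U$ independently with probability $1/64$. Since $Js\le s$ and $J_{ii}=0$, the expectation of
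$$\sum_{i\in U}\Bigl(1-32\sum_{j\in U}J_{ij}s_j/s_i\Bigr)$$
is at least $m/128$. The method of conditional expectations finds a set $U$ achieving at least this value. Let $F$ consist of the members with a positive term. Each term is at most $1$, so $|F|\ge m/128$. Moreover
$$\sum_{j\in F}J_{ij}s_j\le s_i/32\qquad(i\in F). \tag{7}$$

*Derivatives on $B$.* By (3), points $z\in B$ satisfy $|z_i-\xi_i|\le r_i/L$. Cauchy's estimate applied to (C2) gives $|\partial_i\partial_jE_i|\le a_{ij}$ on $\frac12\Delta$. Since $\|z-x\|_s\le2\eta$,
$$|\partial_iE_i(z)-e_i'(z_i)|\le2\eta\sum_{j\ne i}a_{ij}s_j\le8\eta d_is_i\le8d_i/L .$$
With (2) and (C2), this shows that on $B$
$$|\partial_iE_i+d_i|\le d_i/4,\qquad|\partial_jE_i|\le6d_iJ_{ij}\quad(j\ne i). \tag{8}$$

*Construction of $\Psi$.* Fix $z_C$ with $\|z_C-\xi_C\|_s\le\eta^2$, and real numbers $c_i'\in[c_i,E_i(\xi)]$ for $i\in F$. Consider the map
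$$z_i\longmapsto z_i+(E_i(z)-c_i')/d_i\qquad(i\in F). \tag{9}$$
By (7) and (8), its Lipschitz constant in $z_F$ on $B$ is at most $1/4+6/32<1/2$.

By (C2), $0\le E_i(\xi)-c_i\le6\theta d_is_i$. By (8), $|E_i(\xi_F,z_C)-E_i(\xi)|\le6\eta^2d_is_i$. So (9) moves $\xi_F$ by at most $12\eta^2$ in norm, and it has a unique fixed point within $24\eta^2$ of $\xi_F$. As a uniform limit of iterates, this fixed point is holomorphic in $z_C$ and real for real data. Taking $c'=c_F$ defines $\Psi$ and proves (a).

Write $-\partial_FE_F=\operatorname{diag}(\mu)(I-Z)$, where $\mu_i=-\partial_iE_i$, $Z_{ii}=0$ and $Z_{ij}=\partial_jE_i/\mu_i$. By (7) and (8), $Z$ has operator norm at most $1/4$ for $\|\cdot\|_s$. At real points $\mu>0$ and $Z\ge0$, so $(-\partial_FE_F)^{-1}\ge0$. Implicit differentiation shows that the fixed point is nondecreasing in $z_C$ and nonincreasing in $c'$.

For $z_C=\xi_C$ and $c'=E_F(\xi)$, the fixed point is $\xi_F$. Lowering $c'$ linearly to $c_F$ gives the jump in (b). Along it, the excess of each agent in $C$ can only increase from $E_i(\xi)\ge c_i$.

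*The smaller system is a cell.* Condition (C1) follows from (b) and the fact that $c_i$ is a value of $E_i$. For (C2), let $i\in C\setminus\{0\}$ and $j\in C\setminus\{i\}$. Then
$$\sigma_j^{-1}\partial_j(E_i\circ\Psi)=\partial_jE_i+\sum_{k,l\in F}\partial_kE_i\,[(I-Z)^{-1}]_{kl}\,\mu_l^{-1}\,\partial_jE_l . \tag{10}$$
We compare each factor with its non-negative value at $\xi$.

By (C2) and (8), each first derivative of $E$ has modulus on $B$ at most three times its modulus at $\xi$. The image of $\Psi$ lies in $B$ shrunk about $\xi$ by the factor $24\eta$. By the Schwarz lemma, each first derivative is there within relative error $O(\eta)$ of its value at $\xi$. In particular $|Z-Z_0|\le\kappa Z_0$, where $Z_0=Z(\xi)$ and $\kappa=O(\eta)$.

Put $\Gamma(\lambda)=\sum_{h\ge0}(\lambda Z_0)^h$ for $1\le\lambda\le2$. Comparing the series term by term gives
$$|(I-Z)^{-1}-\Gamma(1)|\le\Gamma(1+\kappa)-\Gamma(1).$$
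The entries of $\Gamma$ are total weights of walks. Let $\phi_{ka}$ be the weight of the walks from $k$ that end at their first visit to $a$. Then $\Gamma_{ka}=\phi_{ka}\Gamma_{aa}$ and $\phi_{ka}\Gamma_{al}\le\Gamma_{kl}$. Also $\Gamma_{aa}\le2$, because $\lambda Z_0$ has norm at most $1/2$. Hence $\Gamma_{ka}\Gamma_{al}\le2\Gamma_{kl}$, and
$$\Gamma'=\Gamma Z_0\Gamma\le\Gamma^2\le2m\Gamma .$$
It follows that $\Gamma(1+\kappa)\le e^{2m\kappa}\Gamma(1)$.

Every term of (10) is thus within relative error $O(m\eta)=O(1/L)$ of a non-negative constant. The same holds for their sum, which is therefore steady. ∎

**Proof of Lemma 3.8.** By Lemmas 3.6 and 3.7, we have $E\ge-\ell-5\tau$ up to the end of Step 3. The map $\Psi$ takes jumps to jumps and arcs to arcs. On these arcs $E_i\le c_i+\tau\le\tau$.

At the start of Step 4, we have $w\ge\xi$ and $0\le y\le r$. Every index $i$ satisfies $y_i\le(Jy)_i$ or $w_i\ge x_i+\theta y_i$. Since row $0$ of $J$ is zero, the clock does not move.

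Let $z=w\vee(x+\lambda y)$ and consider an agent $i$. If $z_i=w_i$, then $E_i(z)\ge E_i(w)$. Otherwise $y_i\le(Jy)_i$ and $\xi_i\le z_i\le\xi_i+\lambda y_i$. By (C2) and (2),
$$E_i(z)\ge e_i(z_i)+\tfrac\lambda2\sum_{j\ne i}a_{ij}y_j\ge c_i-2\lambda d_iy_i+2\lambda d_i(Jy)_i-\tfrac12\lambda L\tau\ge c_i-\tau .$$
Rounding loses at most another $\tau$. Finally, $x'\ge x+\theta y$, and $y_i=r_i$ for some $i$. ∎

**Proof of Lemma 3.9.** We interpolate the sequence by a linear differential equation, and then show that its solutions oscillate little.

*Interpolation.* Let $S_k=\int_{\xi^k}^{\xi^{k+1}}|g_k|>0$ and $h_k=g_{k+1}-g_k$. On $[\xi^k,\xi^{k+1}]$, let $\lambda$ start at $0$ and satisfy
$$\lambda'(\xi)=2\,|g_k(\xi)+\lambda(\xi)h_k(\xi)|/S_k$$
until it reaches $1$. After that it stays at $1$. It does reach $1$, since otherwise $\lambda(\xi^{k+1})\ge2(S_k-\|h_k\|/8)/S_k\ge1$. Define
$$u_l(\xi)=\frac{g_k^{(l)}(\xi)+\lambda(\xi)h_k^{(l)}(\xi)}{4^l\,l!}\qquad(0\le l\le D),\qquad u_{D+1}=0 .$$
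These functions are Lipschitz on $[\xi^0,\xi^K]$. Cauchy's estimate on discs of radius $1/4$ gives $|u_l|\le5$ and, almost everywhere,
$$|u_l'-4(l+1)u_{l+1}|\le\lambda'\|h_k\|\le8|u_0| . \tag{11}$$
So $u'=A(\xi)u$ for a measurable matrix $A$ indexed by $0,\dots,D$. Its superdiagonal entries are $4(l+1)$, the entries of column $0$ have modulus at most $8$, and all others vanish. Put
$$\Lambda(\xi)=\max\Bigl\{1,\ \max_{l\ge1}\Bigl(\frac{|u_l|}{|u_0|+\tau}\Bigr)^{1/l}\Bigr\}.$$
Then $1/\Lambda(\xi^k)=\operatorname{rad}(g_k,\xi^k)$. We claim that
$$\int_{\xi^0}^{\xi^K}\Lambda=O(D^3\log(1/\tau)). \tag{12}$$

*Factorization.* Use the maximum row sum norm for matrices. Since $\|A\|\le4D+8$, we can cut $[\xi^0,\xi^K]$ into $O(D)$ intervals on each of which the solution of $Y'=AY$, started at the identity, satisfies $\|Y-I\|\le1/4$. Fix one of them.

Let $\Pi$ take the strictly upper triangular part of a matrix. The equation $X=-\Pi((Y-I)(I+X))$ has a unique solution by contraction. The solution depends smoothly on $Y$ and has $\|X\|\le1/3$. Hence $V=Y(I+X)$ is lower triangular, with $\|V-I\|\le1/3$. Thus $Y=VU$, where $U=(I+X)^{-1}$ is upper triangular with unit diagonal.

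The vector $w=V^{-1}u$ equals $U$ times a constant vector. So $w'=U'U^{-1}w$, and
$$U'U^{-1}=V^{-1}AV-V^{-1}V' .$$
The left side is strictly upper triangular. The right side vanishes above the superdiagonal. Therefore
$$w_l'=\omega_lw_{l+1}\quad(l<D),\qquad w_D'=0,\qquad\omega_l=4(l+1)V_{l+1,l+1}/V_{ll}\ge1 .$$

*Proof of (12).* The function $w_D$ is constant, and $w_l$ has at most one more sign change than $w_{l+1}$. So each $w_l$ has at most $D$ sign changes, and $|w_l|$ consists of $O(D)$ monotone pieces. As $|w_l|\le8$, on our interval
$$\int\frac{|w_{l+1}|}{|w_l|+\tau}\le\int\frac{|w_l'|}{|w_l|+\tau}=O(D\log(1/\tau)).$$
Let $W=1+\sum_{l<D}|w_{l+1}|/(|w_l|+\tau)$. Then $|w_l|+\tau\le W^l(|w_0|+\tau)$. Since $V$ is lower triangular and $\|V-I\|\le1/3$,
$$|u_l|\le\tfrac43\max_{j\le l}|w_j|\le2W^l(|u_0|+\tau).$$
Thus $\Lambda\le2W$. Summing over $l$ and over the $O(D)$ intervals proves (12).

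*Counting indices.* At almost every point with $\Lambda>1$, a maximizing index $l$ and (11) give
$$\frac{|\Lambda'|}{\Lambda}\le\frac1l\Bigl(\frac{|u_l'|}{|u_l|}+\frac{|u_0'|}{|u_0|+\tau}\Bigr)\le\frac{4(l+1)\Lambda+8+4\Lambda+8}{l}\le28\Lambda .$$
So $1/\Lambda$ is $28$-Lipschitz. Let $k$ be an index counted in the lemma, and put $r=1/\Lambda(\xi^k)$. The interval $[\xi^{k-1},\xi^{k+1}]$ contains an interval of length $\alpha r$ through $\xi^k$. On it $\Lambda\ge1/(29r)$, so it contributes at least $\alpha/29$ to (12). Almost every point lies in at most two of these intervals. ∎

**Proof of Lemma 3.10.** We use induction on $m$, so the recursive calls return sweeps. Fix an agent $i$, and consider the rounds that do not stop in Step 1. Write $e^k,P^k,\xi^k,c^k$ for her data in round $k$, and $x^k$ for the starting point of that round. Put $g_k=(P^k)'$ and
$$a=\sum_{j\ne i}a_{ij}(x_j^{k+1}-x_j^k).$$
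By (C2), $|e^{k+1}-e^k-a|\le a/2$ on the unit disc. Hence the coefficients of positive order of $P^{k+1}-P^k$ have modulus at most $a/2+2\tau^2$. This gives
$$\|g_{k+1}-g_k\|\le4(a/2+2\tau^2).$$

Since $\ell$ grows by $7\tau$ per round, Lemma 3.6 gives $c^{k+1}\le c^k-3\tau$. Also $c^{k+1}\ge e^k(\xi^{k+1})+a/2$. Using (6),
$$\int_{\xi^k}^{\xi^{k+1}}|g_k|\ge e^k(\xi^k)-e^k(\xi^{k+1})-\tau/4\ge a/2+2\tau .$$
So $g_k\ne0$, $\xi^k<\xi^{k+1}$, and Lemma 3.9 applies with $D=2L$.

Suppose agent $i$ makes the advance of Lemma 3.8 in a round $k$ that is neither the first nor the last of these rounds. Since $\xi^{k-1}\le x_i^k$ and $x_i^{k+1}\le\xi^{k+1}$,
$$\xi^{k+1}-\xi^{k-1}\ge\tfrac\theta2\operatorname{rad}(g_k,\xi^k).$$
This happens $O(L^8)$ times per agent. The clock makes the advance at most $1/\theta$ times. So there are $O(L^9)$ rounds.

The total loss in $E$ is $O(L^9\tau)\le2^{-L}$. No coordinate exceeds $1/8+1/L+\tau\le1/4$. By Lemma 3.8, the path is an $L$-sweep. ∎

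**Proof of Theorem 3.11.** By Lemmas 2.3, 2.5, 3.3 and 3.10, it remains to bound the cost of a sweep.

Each level of recursion removes at least a $1/128$ fraction of the agents and doubles $L$. The depth is therefore $O(\log n)$, and every value of $L$ is at most $n^{O(1)}(N+b)$. Each call makes $\mathrm{poly}(L)$ recursive calls and $\mathrm{poly}(L)$ evaluations of its cell.

Since $\|P_i'\|\le5$, we have $r_i\ge\tau/10$. The quantities $P_i,d_i,r_i,J,y,s,\sigma_j$ are thus rational of length $\mathrm{poly}(L)$. Agents' coordinates are rounded in every round. Clock values are sums of products of powers of two, with one factor per level, so they also have polynomial length. Every branch of the algorithm depends only on these rational data. The real numbers $c_i$ and $w_i$ need only be approximated.

To evaluate $\Psi$, and hence the smaller cell, to $b'$ bits, iterate (9) for $b'+O(L)$ steps. The contraction factor is $1/2$, and $d_i,s_i\ge2^{-\mathrm{poly}(L)}$. So it suffices to evaluate the parent cell to $b'+\mathrm{poly}(L)$ bits, at points of $\frac12\Delta$.

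The precision therefore stays polynomial at all levels, and one evaluation costs polynomially many evaluations at the preceding level. Arcs are compositions of the maps $\Psi$ and are evaluated in the same way. Both the number of calls and the cost of an evaluation are $(N+b)^{O(\log n)}$. ∎

## C Missing Proofs in Section 4

### C.1 Other distributions

**Proof of Theorem 4.1.** Let $q$ be an equilibrium of the approximating market at price $p$. Put $q^+=\min\{q+\delta\mathbf 1,\mathbf 1\}$. Since $T(q^+)\le T(q)+n\delta\mathbf 1$, (4) gives
$$H\bigl(T(q^+)-(p+(n+1)\delta)\mathbf 1\bigr)\le q^+ .$$
By Tarski's theorem, $\underline q(p+(n+1)\delta)\le q+\delta\mathbf 1$. Using $\max\{q-\delta\mathbf 1,0\}$ in the same way gives $\overline q(p-(n+1)\delta)\ge q-\delta\mathbf 1$.

Condition (4) is symmetric, so these bounds also hold with the markets exchanged. A $\delta$-profile for the approximating market is thus an $(n+2)\delta$-profile for the original one. Now apply Theorem 3.11 and the first part of Lemma 2.5, with $\delta\le2^{-b}/(5n(n+2))$.

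An atom can be spread over an interval of length $\delta$. For a normal or exponential density, discard the tails on which the exponent exceeds a sufficiently large multiple of $\log(1/\delta)$ in modulus. On the rest, a Taylor polynomial of degree $O(\log(1/\delta))$ has relative error at most $\delta/8$. Normalizing it gives (4). ∎

### C.2 Hardness at an exact price

**Proof of Theorem 4.2.** We first recall the encoding of [12, 13]. Given a 3-CNF formula with $k$ variables, let $m_1,\dots,m_k$ be the first $k$ odd primes and $M$ their product. Let $C_d$ be the Chebyshev polynomial of degree $d$.

The real solutions of $C_M(X)=1$ are $X=\cos(2\pi j/M)$ for integers $j$. At such a point, call variable $i$ true if $m_i$ divides $j$. Equivalently, $Y_i=C_{M/m_i}(X)$ equals $1$. Every assignment occurs, by the Chinese remainder theorem.

Represent the positive literal by $Y_i-1$, and the negative literal by the polynomial $(C_{m_i}(Y_i)-1)/(Y_i-1)$. At the points above, each vanishes exactly when its literal is true. Represent a clause by the product of its literals.

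Let $f$ be $(C_M-1)^2$ plus the sum of the squared clause polynomials. Then $f\ge0$, and $f$ has a real root exactly when the formula is satisfiable. All its real roots lie in $[-1,1]$. Since $C_{de}=C_d\circ C_e$, it has a polynomial-size circuit over $+,-,\times$ with inputs $1$ and $X$.

We simulate this circuit at price $p=1$. Suppose an agent receives expected influence $a\in[0,1]$. If her density on $[0,1]$ is $1$, $2(1-v)$ or $2v$, she buys with probability $a$, $a^2$ or $2a-a^2$, respectively. An agent uniform on $[1,2]$ always buys, and supplies non-negative constants.

Write $y=q_1$ and $x=1/4+y/2$. A *signal* of value $d$, where $|d|\le1/4$, is a pair of agents buying with probabilities $u_\pm=x\pm d$. Signals of value $1/4$ and $y/4$ come directly from non-negative combinations of $1$ and $y$. Swapping the pair negates a signal, and averaging two pairs averages their values. The identities
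$$x+\tfrac{d^2}2=\tfrac14\sum_\pm u_\pm^2+\tfrac12(2x-x^2),\qquad x-\tfrac{d^2}2=\tfrac14\sum_\pm(2u_\pm-u_\pm^2)+\tfrac12x^2$$
produce a signal of value $d^2/2$. Combining these operations produces
$$\tfrac12\Bigl(\tfrac12\bigl(\tfrac{d+d'}2\bigr)^2-\tfrac12\bigl(\tfrac{d-d'}2\bigr)^2\Bigr)=\tfrac{dd'}4 .$$

Represent each value of the circuit as a ratio of two signals, with a positive denominator independent of $y$. The usual rules for fractions, with numerator and denominator scaled by the same constant, implement each gate with $O(1)$ new agents. We obtain an acyclic network that, for every $y\in[0,1]$, outputs a signal of value $\beta f(8y-1)$. Here $\beta>0$ does not depend on $y$.

Finally, make agent 1 uniform on $[1/4,3/4]$, with influence $1$ from the agent $u_+$ of the output. Equilibria correspond to the solutions in $[0,1]$ of
$$y=\min\{1,\ y+2\beta f(8y-1)\}.$$
If the formula is satisfiable, the least solution is at most $1/4$. Otherwise the only solution is $1$. ∎
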